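\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\mi}{\mathsf{I}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Passing the exponent 3/2 for sums and sums of reciprocals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is an absolute constant $c>0$ such that every finite set $A$ of non-zero rationals satisfies
\[
\max\{|A+A|,\,|A^{-1}+A^{-1}|\}\gg |A|^{\frac32+c}.
\]
The same holds in number fields of degree at most $c\log|A|$, and for complex sets with transcendental ratios. More precisely, the product of the two cardinalities exceeds $|A|^3$ by a power of $|A|$, unless one of them is nearly $|A|^2$. Both statements are false in $\F_p$ for sets of size $p^{1/2}$.
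\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a finite set of non-zero elements of a field. We write $A+A$ and $AA$ for its sum set and product set, and $A^{-1}:=\{1/a:a\in A\}$. The sum-product phenomenon, which goes back to Erd\H{o}s and Szemer\'edi~\cite{ES}, says that additive structure does not survive the multiplicative operations of the field. For products one asks for lower bounds on $\max\{|A+A|,|AA|\}$. For inversion the corresponding question, studied by Elekes, Nathanson and Ruzsa~\cite{ENR}, is to find the values of $\gamma$ for which
\begin{equation}\label{eq:problem}
\max\{|A+A|,\,|A^{-1}+A^{-1}|\}\gg |A|^{\gamma}.
\end{equation}

Over the reals, the Szemer\'edi--Trotter theorem gives the exponent $5/4$ in both problems~\cite{El,ENR}. For products, Solymosi~\cite{So} reached $4/3$ up to a logarithm, and several small improvements have followed. In $\F_p$, Mohammadi and Stevens~\cite{MS} attained $5/4$ for products when $|A|\ll p^{1/2}$. Lewko~\cite{Le} has since proved the Szemer\'edi--Trotter theorem over arbitrary fields, and deduced the exponent $52/41$ in that range and $49/38$ for $|A|\le p^{1/3}$. In the other direction, Bloom, Sawin, Schildkraut and Zhelezov~\cite{BSSZ} showed that the real sum-product exponent is less than $2$. Their examples lie in number fields whose degree has order $\log|A|$.

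For \eqref{eq:problem}, a representative result of the incidence method is the following special case of a theorem on convex functions.

\begin{theorem}[Stevens, Warren~\cite{SW}]
If $A\subset\R^*$ is finite, then \eqref{eq:problem} holds for every $\gamma<49/38$.
\end{theorem}

Arguments which remain valid in $\F_p$ at size $p^{1/2}$ cannot go beyond $3/2$, by a variant of a construction of Garaev~\cite{Ga}. Let $0<\alpha<1/2$, and let $I,I'\subset\F_p^*$ be intervals of lengths about $p^{1/2+\alpha}$ and $p^{1-\alpha}$. Averaging over $\lambda$ gives a set $A\subseteq I\cap\lambda/I'$ of size about $p^{1/2}$, and then
\begin{equation}\label{eq:Fp}
|A+A|\ll|A|^{1+2\alpha},\qquad |A^{-1}+A^{-1}|\ll|A|^{2-2\alpha}.
\end{equation}
We show that over the rationals, and in two wider settings, every point of this family is missed by a power.

\begin{theorem}\label{thm:main}
For every $\theta\in(0,1)$ there is $c=c(\theta)>0$ with the following property. Let $A\subset\C^*$ have $n$ elements, where $n$ is sufficiently large in terms of $\theta$. Suppose that either
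\begin{enumerate}
\item[(i)] $A$ lies in a number field of degree at most $c\log n$, or
\item[(ii)] every dilate of $\overline{\Q}$ contains fewer than $n^{1-\theta/10}$ elements of $A$.
\end{enumerate}
Then
\[
\max\{|A+A|,\,|A^{-1}+A^{-1}|\}>n^{2-\theta}\qquad\text{or}\qquad |A+A|\,|A^{-1}+A^{-1}|>n^{3+c}.
\]
\end{theorem}

Arithmetic progressions show that the first alternative is needed. Nothing is assumed about the size of the elements of $A$ or the number of their prime factors.

\begin{corollary}\label{cor}
There is an absolute constant $c>0$ such that every finite $A\subset\Q^*$ satisfies
\[
\max\{|A+A|,\,|A^{-1}+A^{-1}|\}\gg|A|^{\frac32+c}
\qquad\text{and}\qquad
\max_x\,|\{(a,b)\in A^2:ab=x\}|\ll|A+A|^{\frac23-c}.
\]
\end{corollary}

The first bound is the case $\theta=1/4$ of Theorem~\ref{thm:main}, and so it also holds under (i) or (ii). The second follows, after decreasing $c$, by applying the first to $B=A\cap xA^{-1}$, for which $B^{-1}=B/x$.

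Our argument does not improve the exponent for $\max\{|A+A|,|AA|\}$, and it does not apply to finite fields. It also leaves open the case of algebraic numbers of large degree, which is the setting of \cite{BSSZ}. The constant $c$ is effective but very small.

The proof uses the product formula in place of incidence geometry. The idea of measuring how often two elements of a fibre share a ball, and summing over all places, is taken from the work on pinned distances in \cite{OAI}. It is related to the gap principles for unit equations, as in \cite{BS}. We choose $a,y,z\in A$ at random and consider $s=a+y$ and $t=1/a+1/z$. There are two cases.

First suppose that much of the height of $A$ comes from valuations which cut $A$ into two parts of comparable size. A local inequality then shows that, with probability bounded away from zero, $s$ and $t$ leave only boundedly many choices for $a$. If the theorem fails, this makes $s$ and $t$ almost independent. However, those same valuations correlate them. In the remaining case, $A$ and $A^{-1}$ have many differences of very small height. Composing the corresponding M\"obius maps then produces more than $|A|$ elements of $A$.

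\subsection*{Notation} The symbols $\ll$, $\gg$ and $O(\cdot)$ hide absolute constants, unless a subscript shows a dependence. Logarithms are natural and $x_+=\max\{x,0\}$. We write $\ent$ for Shannon entropy and $\mi$ for mutual information. Pairs are ordered, and $n$ is large in terms of all the constants $\theta,\eta,\kappa,c$.

\section{Preliminaries}\label{sec:prelim}
For the rest of the paper we assume, for a contradiction, that
\begin{equation}\label{eq:hyp}
|A+A|=Kn,\qquad |A^{-1}+A^{-1}|=K'n,\qquad K,K'\le n^{1-\theta},\qquad KK'\le n^{1+c},
\end{equation}
where $c\le\theta/100$. This assumption is preserved by dilating $A$, and by inverting it if we exchange $K$ and $K'$.

In case (i), let $\F$ be the number field and $d$ its degree. For a place $v$ of local degree $d_v$, put $\ell_v(a)=(d_v/d)\log|a|_v$, where $|\cdot|_v$ extends a standard absolute value of $\Q$. In case (ii), write $\F=\overline\Q(A)$ as the function field of a normal projective variety. Let $v$ run over its prime divisors and put $\ell_v(a)=-c^{-1}\deg(v)\operatorname{ord}_v(a)$. We set $\ell_v(0)=-\infty$. In both cases the product formula reads
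\[
\sum_v\ell_v(a)=0\qquad(a\in\F^*).
\]
We have $\ell_v(a+b)\le\max\{\ell_v(a),\ell_v(b)\}$, apart from errors at the archimedean places which sum to at most $\log2$. The height $h(a)=\sum_v\ell_v(a)_+=\frac12\sum_v|\ell_v(a)|$ takes a discrete set of values on $\F^*$, and
\[
h(1/a)=h(a),\qquad h(ab)\le h(a)+h(b),\qquad h(a\pm b)\le h(a)+h(b)+1.
\]

Let $\eta>0$ be a small constant, to be chosen in terms of $\theta$, and put $J=\lceil2/\eta\rceil$. A place is \emph{bad} if it is archimedean or lies above a prime not exceeding $J$, and is \emph{good} otherwise. In case (ii) every place is good. For $r\ge1/\eta$, we call $A_1\subseteq A$ \emph{$r$-bounded} if
\begin{equation}\label{eq:bounded}
h(a)\le13r\quad(a\in A_1),\qquad\qquad\sum_{v\text{ bad}}\Big(\max_{A_1}\ell_v-\min_{A_1}\ell_v\Big)\le\eta r.
\end{equation}

A \emph{level} is a pair $\omega=(v,x)$ with $v$ good and $x\in\R$. Levels carry counting measure in $v$ and Lebesgue measure in $x$, and $|\cdot|$ denotes the measure of a set of levels. We ignore the null set of levels with $x\in\ell_v(A)$. At the level $\omega$, an element $a$ is \emph{large} if $\ell_v(a)>x$ and \emph{small} otherwise. An \emph{additive cell} is a coset of the additive group $\{b:\ell_v(b)\le x\}$. A \emph{reciprocal cell} is a set $\{a\neq 0:1/a\in C\}$, where $C$ is a coset of $\{b:\ell_v(b)\le-x\}$. Thus the small elements form an additive cell and the large elements form a reciprocal cell. Inversion, together with $x\mapsto-x$, exchanges large with small and additive with reciprocal.

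Let $\mu$ be a probability measure on an $r$-bounded set. At each level put
\[
F=\mu(\text{small}),\qquad G=1-F,\qquad\sigma=FG,\qquad\text{and let}\qquad W=\int\sigma^2.
\]
A level is \emph{dense} if $F,G\ge\eta$. Let $m_v$ be a median of $\ell_v$ under $\mu$. For independent $a,b$ with law $\mu$ we have $\int\sigma\le\E h(a/b)$ and $|m_v|\le2\E|\ell_v(a)|$. Hence
\begin{equation}\label{eq:basic}
\int\sigma\le26r,\qquad\sum_v|m_v|\le52r,\qquad|\{\text{dense levels}\}|\le\frac{52r}{\eta},\qquad\int_{\text{not dense}}\sigma^2\le26\eta r.
\end{equation}

\subsection{Regularisation arguments}
An energy increment provides a measure whose cells cannot be biased by a small amount of information.

\begin{lemma}\label{lem:reg}
Fix $0<\kappa<1/100$ and $\varepsilon_0>0$. Let $A_1$ be $r$-bounded, with $|A_1|\ge n^{1-\varepsilon_0}$. There are $\varepsilon\in[\varepsilon_0,\varepsilon_0\kappa^{-26/\kappa^2}]$ and a probability measure $\mu$ on $A_1$, with atoms at most $n^{\varepsilon-1}$, for which the following holds. If $X,Y$ are discrete random variables, the law of $X$ is at most $M\mu$, and $\ent(X|Y)\ge(1-10\varepsilon)\log n$, then
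\[
\int\sigma^2\;\E\max_C|\P(X\in C\,|\,Y)-\mu(C)|^2\ll M\kappa r.
\]
Here $C$ runs over the cells of both kinds at the given level.
\end{lemma}

\begin{proof}
For a probability measure $\nu$ on $A_1$, define $F_\nu$ and $\sigma_\nu$ as above, and set
\[
q_\nu=\sum_C\nu(C)^2\le2,\qquad\Psi(\nu)=\int(\kappa\sigma_\nu^2q_\nu-\sigma_\nu)\in[-26r,0].
\]
Let $\Psi_j$ be the maximum of $\Psi$ over measures with atoms at most $n^{\varepsilon_0\kappa^{-j}-1}$. For some $0\le j\le26/\kappa^2$ we have $\Psi_{j+1}\le\Psi_j+\kappa^2r$. Put $\varepsilon=\varepsilon_0\kappa^{-j}$ and let $\mu$ attain $\Psi_j$. Call $\nu$ admissible if its atoms are at most $n^{\varepsilon/\kappa-1}$.

Suppose that $\mu=\E\nu$ is an average of admissible measures. At each level put $V=\E\sum_C(\nu(C)-\mu(C))^2$ and $V_0=\operatorname{Var}F_\nu$. Then $\E q_\nu=q_\mu+V$ and $\E\sigma_\nu=\sigma-V_0$. Also $\sigma_\nu^2\ge\sigma^2-2\sigma|F_\nu-F|$. Therefore
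\[
\kappa^2r\ge\E\Psi(\nu)-\Psi(\mu)\ge\int\big(V_0-4\kappa\sigma\sqrt{V_0}+\kappa\sigma^2V\big)\ge\int\big(\kappa\sigma^2V-4\kappa^2\sigma^2\big),
\]
and so
\begin{equation}\label{eq:var}
\int\sigma^2V\ll\kappa r.
\end{equation}

Now let $X,Y$ be as in the statement. Let $\Lambda=\log(n\,\P(X|Y))$, where $\P(X|Y)$ is the conditional probability of the value taken by $X$. Then $\E\Lambda\le10\varepsilon\log n$ and $\E e^{-\Lambda}\le1$, so $\E\Lambda_+\le10\varepsilon\log n+1$. By Markov's inequality, the event $\P(X|Y)>\frac12n^{\varepsilon/\kappa-1}$ has probability $O(\kappa)$. Discard this event, together with the values of $Y$ given which it has probability more than $1/2$. We have discarded probability $O(\kappa)$, and the remaining conditional laws $\nu_Y$ of $X$ are admissible.

Give each $\nu_Y$ its remaining probability divided by $2M$. The resulting measure is at most $\mu/2$. The rest of $\mu$, once normalised, is at most $2\mu$ and so is admissible. We apply \eqref{eq:var} to this decomposition of $\mu$. Restoring the discarded event costs $O(\kappa W)=O(\kappa r)$.
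\end{proof}

\subsection{Local bounds I}
In this subsection and the next, $\mu$ is a probability measure on an $r$-bounded set, $a,y,z$ are independent with law $\mu$, and
\[
s=a+y,\qquad t=1/a+1/z.
\]

\begin{lemma}\label{lem:fibre}
Let $(a',y',z')$ be a conditionally independent copy of $(a,y,z)$ given $(s,t)$. If $W\ge10^5\eta r$, then $\P(a=a')\ge2\eta^2$.
\end{lemma}

\begin{proof}
At a good place $v$ write $\alpha=\ell_v(a)$ and $\alpha'=\ell_v(a')$. At the level $(v,x)$ define
\begin{align*}
N&=\one[a,a'\text{ are large and share an additive cell}],\\
N'&=\one[a,a'\text{ are small and share a reciprocal cell}],\\
D&=\tfrac12\one[\text{exactly one of }a,a'\text{ is large}].
\end{align*}
Note that $a,a'$ share an additive cell exactly when $y,y'$ do, and a reciprocal cell exactly when $z,z'$ do. Both $N$ and $N'$ vanish unless $\alpha=\alpha'$. For $a\ne a'$ we have
\begin{equation}\label{eq:depth}
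\int_\R N\,dx=\int_\R N'\,dx=\max\{\alpha,\alpha'\}-\ell_v(a-a'),\qquad\int_\R D\,dx=\tfrac12|\alpha-\alpha'|.
\end{equation}
Let $w_v:\R\to[0,1]$ be $0$ below $m_v$ and $1$ above $m_v$, with $w_v(m_v)$ chosen so that $\E w_v(\alpha)=1/2$. At a dense level put
\[
Z=w_v(\alpha)N+(1-w_v(\alpha))N'-D.
\]
At any other level we use a quantity which is no larger than this, namely
\[
Z=\begin{cases}\one[a,a'\text{ large};\ y,y'\text{ small}]-D&\text{if }x>m_v,\\ \one[a,a'\text{ small};\ z,z'\text{ large}]-D&\text{if }x<m_v.\end{cases}
\]
If $a\ne a'$, then \eqref{eq:depth}, the product formula and \eqref{eq:bounded} give
\[
\int Z\le\sum_{v\text{ good}}\Big(\frac{\ell_v(aa')}2-\ell_v(a-a')\Big)=\sum_{v\text{ bad}}\Big(\ell_v(a-a')-\frac{\ell_v(aa')}2\Big)\le\eta r+1\le2\eta r.
\]
If $a=a'$, then \eqref{eq:basic} gives $\int Z\le52r/\eta+\sum_v|\ell_v(a)-m_v|\le100r/\eta$. We shall prove that
\begin{equation}\label{eq:local}
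\E Z\ge\sigma^2/100\ \text{ at dense levels},\qquad\E Z\ge-4\eta\sigma\ \text{ at the others}.
\end{equation}
Given this, $\E\int Z\ge W/100-105\eta r\ge895\eta r$, and the lemma follows.

By the symmetry under inversion we may assume that $x>m_v$, so that $G\le1/2$. Let $S$ be the event that $s$ is large, and put
\[
f=\P(a\text{ large}\,|\,s,t),\qquad g=\P(a\text{ large},\ y\text{ small}\,|\,s,t).
\]
Then $\E D=G-\E f^2$ and $f\ge g$. Moreover $\E g=GF$, and $g$ vanishes off $S$, which has probability at most $2G$. So at a level which is not dense, the Cauchy--Schwarz inequality gives
\[
\E Z=\E f^2+\E g^2-G\ge GF^2-G\ge-2G^2\ge-4\eta\sigma.
\]

Now take a dense level. Let $R$ be the event $\ell_v(t)\le-x$. We need two cancellation probabilities,
\[
\xi=\P(\text{not }S\,|\,a\text{ large}),\qquad L=\P(R,\ a\text{ small}).
\]
Summing over additive cells $C$ of large elements, we have $G\xi=\sum_C\mu(C)\mu(-C)\le\sum_C\mu(C)^2$. As $v$ is good, $C\ne-C$ for these cells, and therefore $\xi\le G/2$. By conditional independence,
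\begin{equation}\label{eq:N}
\E[w_v(\alpha)N]=\E N=\E g^2+\sum_C\E\big[\P(a\text{ large},\ y\in C\,|\,s,t)^2\big]\ge\E g^2+G^3\xi.
\end{equation}

The function $1-w_v$ is an average of the indicators of $(-\infty,m_v)$ and $(-\infty,m_v]$. Let $I$ be one of these intervals and put $b=\P(\alpha\in I)$. Summing now over reciprocal cells,
\[
\E[\one_I(\alpha)N']=\sum_C\E\big[\P(\alpha\in I,\ z\in C\,|\,s,t)^2\big].
\]
The cells of small elements contribute at least $b^2\sum\mu(C)^2\ge b^2L$. If $\alpha\in I$ and $z$ is large, then $-\ell_v(t)\in I$. This last event is determined by $t$, and it forces $\alpha\in I$ or $\ell_v(z)\in I$, so it has probability at most $2b-b^2$. By Cauchy--Schwarz, the cell of large elements contributes at least $G^2b/(2-b)$. Both bounds are convex in $b$, and the average value of $b$ is $1/2$. Thus
\begin{equation}\label{eq:N'}
\E[(1-w_v(\alpha))N']\ge G^2/3+L/4.
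\end{equation}

It remains to bound $\E f^2+\E g^2$. We use $f^2\ge2\lambda_1f-\lambda_1^2$ and $g^2\ge2\lambda_2g-\lambda_2^2$ on $S$, and $f^2\ge2\lambda_3f-\lambda_3^2$ off $S$, where
\[
(\lambda_1,\lambda_2,\lambda_3)=\begin{cases}(1-\frac23G,\ F,\ \frac15)&\text{on }R,\\[2pt](\frac12,\ \frac12-\frac13G,\ \frac14G)&\text{off }R.\end{cases}
\]
For each of these triples put
\[
P=(1-\xi)(2\lambda_1-\lambda_1^2-\lambda_2^2)+2F\lambda_2+\xi(2\lambda_3-\lambda_3^2),\qquad Q=G(\lambda_1^2+\lambda_2^2)+F\lambda_3^2,
\]
with subscript $1$ on $R$ and subscript $0$ off $R$. When $a$ is large, $R$ holds exactly if $z$ is large. When $a$ is small, $S$ holds exactly if $y$ is large. Hence
\[
\E f^2+\E g^2\ge G^2P_1+GFP_0-LQ_1-(F-L)Q_0.
\]
Combining this with \eqref{eq:N} and \eqref{eq:N'}, we get $\E Z\ge T+L(\frac14-Q_1+Q_0)$, where
\[
T=G^2P_1+GFP_0-FQ_0+G^3\xi+G^2/3-G.
\]
Expanding gives
\[
\tfrac14-Q_1+Q_0=\big(G-\tfrac3{10}\big)^2\big(\tfrac{89}{40}-\tfrac{67}{48}G\big)+\tfrac1{1600}G+\tfrac{39}{4000}>0.
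\]
The quantity $T$ is affine in $\xi$, and
\[
\frac T{G^2}=\begin{cases}\frac{13}{48}-\frac{31}{72}G+\frac7{144}G^2&\text{if }\xi=0,\\[3pt]\frac1{48}+G\big(\frac{149}{1800}-\frac{49}{96}G+\frac{67}{96}G^2\big)&\text{if }\xi=G/2.\end{cases}
\]
For $0\le G\le1/2$ the first expression is at least $1/18$. In the second, the quadratic in brackets is always greater than $-1/90$, so the expression is at least $1/48-1/180>1/100$. This proves \eqref{eq:local}.
\end{proof}

\subsection{Local bounds II}
We next show that $s$ and $t$ are correlated at every dense level. This is where the small primes must be avoided.

\begin{lemma}\label{lem:cov}
At a dense level with $F\le1/2$, let $R$ be the event $\ell_v(t)\le-x$. There is an additive cell $C$ such that
\[
|\P(s\in C,\ R)-\P(s\in C)\P(R)|\gg\eta^6.
\]
\end{lemma}

\begin{proof}
Let $\bar\mu$ be the image of $\mu$ in the group of additive cells. Put $u(a)=\P(s\in C\,|\,a)$ and $k(a)=\P(R\,|\,a)$. The two events are independent given $a$. We have $k(a)=G$ when $a$ is large, and $u(a)=\bar\mu(C)$ when $a$ is small. So, with $L=\P(R,\ a\text{ small})$, their covariance is
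\[
\E[(u-\E u)(k-G)]=\big(\bar\mu(C)-\bar\mu*\bar\mu(C)\big)(L-FG).
\]
As with $\xi$ in the previous proof, $L\le F^2/2$. Thus $|L-FG|\ge FG/2\ge\eta/4$.

Let $\tau_b$ denote translation by $b$. If $b$ is large, then $0,b,\dots,Jb$ lie in distinct cells. The first has mass at least $\eta$, and one of them has mass less than $\eta/2$. It follows that $\|\tau_b\bar\mu-\bar\mu\|_2\ge\eta/(2J)$. Since $a-y$ is large with probability at least $2FG$,
\[
2\|\bar\mu-\bar\mu*\bar\mu\|_\infty\ge\|\bar\mu\|_2^2-\|\bar\mu*\bar\mu\|_2^2=\tfrac12\E\|\tau_a\bar\mu-\tau_y\bar\mu\|_2^2\ge FG\Big(\frac\eta{2J}\Big)^2\gg\eta^5.\qedhere
\]
\end{proof}

The three lemmas together show that dense levels are rare.

\begin{proposition}\label{prop:sparse}
Let $\eta$ be sufficiently small, and let $\mu$ be given by Lemma~\ref{lem:reg} with $\kappa=\eta^{16}$ and $\varepsilon_0\ge c$. Then $W<10^5\eta r$.
\end{proposition}

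\begin{proof}
Suppose not. Let $\mathcal E$ be the event that $\P(a|s,t)\ge\eta^2$. Lemma~\ref{lem:fibre} says that $\E\,\P(a|s,t)\ge2\eta^2$, so $\P(\mathcal E)\ge\eta^2$. Write $\P^*$ for probability conditional on $\mathcal E$, and compute all entropies under $\P^*$.

The atoms of $(a,y,z)$ are now at most $\eta^{-2}n^{3\varepsilon-3}$, and each value of $(s,t)$ comes from at most $\eta^{-2}$ triples. So
\[
\ent(a,y,z)\ge\ent(s,t)\ge(3-4\varepsilon)\log n.
\]
By \eqref{eq:hyp} we have $\ent(s)+\ent(t)\le(3+c)\log n$, and therefore $\mi(s;t)\le5\varepsilon\log n$. Given $(a,y,z)$, draw $(a_1,z_1)$ from the $\P^*$-law of $(a,z)$ conditional on $t$. Then $1/a_1+1/z_1=t$, and by data processing $\ent(a_1,z_1|s)\ge(2-9\varepsilon)\log n$. Hence Lemma~\ref{lem:reg} applies, with $M=\eta^{-2}$, to each of the five pairs
\[
(X|Y)=(y\,|\,a,z),\quad(z\,|\,a),\quad(a\,|\,\text{constant}),\quad(z_1\,|\,a_1,s),\quad(a_1\,|\,s).
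\]
At each level, let $\Delta$ be the sum over these pairs of the $\P^*$-expectation of $\max_C|\P^*(X\in C|Y)-\mu(C)|$. Then $\int\sigma^2\Delta^2\ll\eta^{14}r$.

Take a dense level with $F\le1/2$, and let $C,R,u,k$ be as in Lemma~\ref{lem:cov} and its proof. For fixed $a$, the event $s\in C$ says that $y$ lies in a certain cell, and $R$ says that $z$ does. Each of $u$, $k$ and $uk$ is a linear combination of indicators of cells, with non-negative coefficients of sum at most $2$. For $uk$ this holds because $k$ is constant on large elements and $u$ is constant on small ones. Using the first three pairs in turn, we get
\[
\P^*(s\in C,\ R)=\E_\mu[uk]+O(\Delta),\qquad\P^*(s\in C)=\E_\mu u+O(\Delta).
\]
We may also write $R$ in terms of $a_1$ and $z_1$. The last two pairs then give
\[
\P^*(s\in C,\ R)=\P^*(s\in C)\,\E_\mu k+O(\Delta).
\]
By Lemma~\ref{lem:cov}, it follows that $\Delta\gg\eta^6$. So these levels contribute $O(\eta^2r)$ to $W$. By symmetry, so do the dense levels with $F>1/2$. Now \eqref{eq:basic} gives $W\le26\eta r+O(\eta^2r)$, a contradiction.
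\end{proof}

\section{Differences of small height}
If both $A$ and $A^{-1}$ have many differences of small height, then the elements of $A$ have small height too. The reason is growth in the group of M\"obius maps, a theme which goes back to Elekes and Kir\'aly~\cite{EK}.

\begin{proposition}\label{prop:paths}
Let $\mu$ be a probability measure on $A$, let $\lambda\in\F^*$ and let $X\ge0$. Suppose that every $B\subseteq A$ with $\mu(B)\ge1/4$ contains
\begin{itemize}
\item at least $n^{2-\theta/5}/K$ pairs $a\ne a'$ with $h((a-a')/\lambda)\le X$, and
\item at least $n^{2-\theta/5}/K'$ pairs $a\ne a'$ with $h(\lambda/a-\lambda/a')\le X$.
\end{itemize}
Then $\mu\{a:h(a/\lambda)\le6X+5\}\ge1/2$.
\end{proposition}

\begin{proof}
After dilating, we may take $\lambda=1$. Suppose that $B=\{a\in A:h(a)>6X+5\}$ has measure more than $1/2$. Consider the elements of $B$ with fewer than $n^{1-\theta/5}/K$ partners of the first kind in $B$. They span too few pairs, so they have measure less than $1/4$. The rest of $B$ therefore contains $n^{2-\theta/5}/K'$ pairs $(a_1,a_2)$ of the second kind. Extending these at both ends and using \eqref{eq:hyp}, we find at least
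\[
\frac{n^{4-3\theta/5}}{K^2K'}\ge n^{2+2\theta/5-c}>2n^2
\]
paths $(a_0,a_1,a_2,a_3)$ in $B$ with
\[
a_1=a_0+\delta_1,\qquad1/a_2=1/a_1+\delta_2,\qquad a_3=a_2+\delta_3,
\]
where each $\delta_i$ is non-zero and has height at most $X$. Here $a_3$ is the image of $a_0$ under the M\"obius map with matrix
\[
\begin{pmatrix}1+\delta_2\delta_3&\delta_1+\delta_3+\delta_1\delta_2\delta_3\\ \delta_2&1+\delta_1\delta_2\end{pmatrix}\in\mathrm{SL}_2(\F),
\]
and this matrix determines $\delta_1,\delta_2,\delta_3$.

Some three paths have the same endpoints. Their matrices are distinct, so two of them are not equal up to sign. These two give different M\"obius maps which agree at $a_0$. Clearing denominators, we see that $a_0$ is a root of a non-zero polynomial of degree at most two. Each coefficient is a signed sum of at most $30$ squarefree monomials in the six parameters. The coefficient vector therefore has projective height at most $6X+\log30$. Cauchy's bound for the roots at each place, together with the product formula, gives $h(a_0)\le6X+\log60<6X+5$. This contradicts $a_0\in B$.
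\end{proof}

When dense levels are rare, we can produce such differences. In that case the levels at which $a+y$ is unusually large are, roughly, the disjoint union of those of $a$ and those of $y$. We show that it costs little information to say which belong to $a$. The sampling used for this is an entropic version of the fingerprint method of Kleitman and Winston~\cite{KW}.

\begin{proposition}\label{prop:short}
Let $\eta$ be sufficiently small in terms of $\theta$. Let $\mu$ be a probability measure on an $r$-bounded set, with atoms at most $n^{\theta/100-1}$ and with $W\le10^5\eta r$. Then every $B\subseteq A$ with $\mu(B)\ge1/4$ contains at least $n^{2-\theta/5}/K$ pairs $a\ne a'$ such that
\begin{equation}\label{eq:short}
\sum_v\big(\ell_v(a-a')-m_v\big)_+\le r/200.
\end{equation}
\end{proposition}

\begin{proof}
We use only levels with $x>m_v$. There $G\le2\sigma$, so the integral of $G^2$ over these levels is at most $4W$. For $b\in\F$, let $U(b)$ be the set of these levels at which $b$ is large. By \eqref{eq:basic} we have $|U(b)|\le\Lambda:=65r$ on the support of $\mu$. Put $\rho=\theta/1000$, and let $\Omega$ be the set of these levels with $G\le\rho$.

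Let $a,y$ be independent with law $\mu$ conditioned on $B$, and let $s=a+y$. We adjoin to $\Omega$ a separate copy of $[0,\Lambda]$ and define
\[
V(a)=(U(a)\cap\Omega)\sqcup\big[0,\Lambda-|U(a)\cap\Omega|\big],\qquad V^*(s)=(U(s)\cap\Omega)\sqcup[0,\Lambda].
\]
Then $|V(a)|=\Lambda$ and $|V^*(s)|\le3\Lambda$. Also $V(a)\setminus V^*(s)\subseteq U(y)\cap\Omega$.

Given $(a,y)$, choose $\omega_1,\omega_2,\dots$ independently and uniformly from $V(a)$. Put $Y_j=(\omega_1,\dots,\omega_j)$ and $g_j(\omega)=\P(\omega\in V(a)\,|\,Y_j)$. Given $Y_j$, the point $\omega_{j+1}$ has density $g_j/\Lambda$. So
\[
\iota_j:=\mi(a;\omega_{j+1}|Y_j)=\E\log\frac1{g_j(\omega_{j+1})},\qquad\sum_j\iota_j\le\log n.
\]
Choose $0\le i\le\rho\log n$ with $\iota_i\le1/\rho$, and put $Y=Y_i$.

We first check that $Y$ says little about $a$ once $s$ is known. The function $\one_{V^*(s)}/(6\Lambda)+g_j/(2\Lambda)$ has integral at most one, and it depends only on $(s,Y_j)$. Comparing the uniform density on $V(a)$ with it gives
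\[
\mi(a;\omega_{j+1}|s,Y_j)\le\log6+\E\Big[\one[\omega_{j+1}\in U(y)\cap\Omega]\log\frac1{g_j(\omega_{j+1})}\Big]\le\log6+4\rho\,\iota_j.
\]
The last step holds because $y$ is independent of $(a,Y_{j+1})$, and is large at a given level of $\Omega$ with probability at most $4\rho$. Summing over $j<i$, we obtain
\begin{equation}\label{eq:cheap}
\mi(a;Y|s)\le6\rho\log n.
\end{equation}

Next we use $Y$ to separate $U(a)$ from $U(y)$. For $\tau>0$ put $\Gamma=\{\omega\in\Omega:g_i(\omega)\ge e^{-\tau}\}$. This set depends only on $Y$. By Markov's inequality,
\[
\E|U(a)\setminus\Omega|\le\frac{16W}\rho,\qquad\E|(U(a)\cap\Omega)\setminus\Gamma|\le\frac\Lambda{\rho\tau},\qquad\E|\Gamma\cap U(y)|\le e^\tau\!\int_\Omega(4G)^2\le64e^\tau W.
\]
Choose $\tau$ large and then $\eta$ small, both in terms of $\theta$, so that these three bounds sum to at most $r/1000$. The event $\mathcal E$ that
\[
|U(a)\setminus\Gamma|+|\Gamma\cap U(y)|\le r/500
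\]
then has probability at least $1/2$.

From now on we condition on $\mathcal E$. By \eqref{eq:cheap}, we now have $\mi(a;Y|s)\le12\rho\log n+2$. Let $(a',y')$ be a conditionally independent copy of $(a,y)$ given $(s,Y)$. Since $a-a'=y'-y$,
\[
U(a-a')\subseteq(U(a)\cup U(a'))\cap(U(y)\cup U(y')).
\]
Both copies have the same set $\Gamma$, so $|U(a-a')|\le r/250$. By \eqref{eq:bounded}, the bad places contribute at most $\eta r+1\le2\eta r$ to \eqref{eq:short}. Thus \eqref{eq:short} holds on the support of $(a,a')$. Finally,
\begin{align*}
\ent(a,a')&\ge\ent(a)+\ent(a|s,Y)=\ent(a)+\ent(a,y)-\ent(s)-\mi(a;Y|s)\\
&\ge(2-3\theta/100-12\rho)\log n-\log K-O(1).
\end{align*}
So this support contains $\gg n^{2-\theta/20}/K$ pairs. As $K\le n^{1-\theta}$, the diagonal pairs are negligible.
\end{proof}

\section{Proof of Main Theorem}
Fix $\eta=\eta(\theta)$ small enough for Propositions~\ref{prop:sparse} and~\ref{prop:short}, and put $\kappa=\eta^{16}$. The constant $c$ will be small in terms of $\theta$ and $\eta$.

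\subsection{Refinement}\label{sec:refine}
Let $r$ be the least number for which there is $\lambda\in\F^*$ with
\begin{equation}\label{eq:radius}
|\{a\in A:h(a/\lambda)\le r\}|\ge n^{1-\theta/10}.
\end{equation}
Dilate $A$ so that $\lambda=1$, and call this set $A_0$. We check in Section~\ref{sec:degree} that $r\ge1/\eta$.

Let $B\subseteq A$ have at least $n/4$ elements. By Cauchy--Schwarz, the equation $a+y=a'+y'$ has at least $|B|^2|A_0|^2/(Kn)$ solutions with $a,a'\in B$ and $y,y'\in A_0$. Each pair $(a,a')$ occurs at most $|A_0|$ times. Hence $B$ contains at least $n^{2-\theta/5}/K$ pairs $a\ne a'$ with $h(a-a')\le2r+1$. The same argument applies to reciprocals, with $K'$ in place of $K$. Proposition~\ref{prop:paths}, applied to the uniform measure, shows that at least half of $A$ has height at most $12r+11\le13r$.

In Section~\ref{sec:degree} we extract from this half an $r$-bounded set $A_1$ with $|A_1|\ge n^{1-\varepsilon_0}$, where $c\le\varepsilon_0\ll_\eta c$. Let $\mu$ and $\varepsilon$ be given by Lemma~\ref{lem:reg}. If $c$ is small enough, then $\varepsilon\le\theta/100$.

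\subsection{The calculation}
By Proposition~\ref{prop:sparse} we have $W<10^5\eta r$. We may therefore apply Proposition~\ref{prop:short}. We also apply it to the image of $\mu$ under inversion, which has medians $-m_v$ and the same value of $W$. It follows that every $B$ with $\mu(B)\ge1/4$ contains $n^{2-\theta/5}/K$ pairs with $a-a'\in\mathcal D_+$, and $n^{2-\theta/5}/K'$ pairs with $1/a-1/a'\in\mathcal D_-$, where
\[
\mathcal D_\pm=\Big\{\delta\in\F^*:\sum_v(\ell_v(\delta)\mp m_v)_+\le r/200\Big\}.
\]
If $\delta\in\mathcal D_+$ and $\delta'\in\mathcal D_-$, then the medians cancel and $h(\delta\delta')\le r/100$. Fix $\lambda\in\mathcal D_+$. Then
\[
h(\lambda\delta')\le r/100,\qquad h(\delta/\lambda)\le h(\delta\delta')+h(\lambda\delta')\le r/50.
\]
So Proposition~\ref{prop:paths} applies with $X=r/50$, and the set
\[
\{a\in A:h(a/\lambda)\le3r/25+5\}
\]
has $\mu$-measure at least $1/2$. It therefore has at least $\frac12n^{1-\theta/100}>n^{1-\theta/10}$ elements. But $3r/25+5<r$, which contradicts the minimality of $r$ in \eqref{eq:radius}. Thus \eqref{eq:hyp} is impossible.

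\subsection{Justification of the degree constraint}\label{sec:degree}
Two claims from Section~\ref{sec:refine} remain. In case (ii) both are immediate. There are no bad places, so $A_1$ can be the whole of the half found there, with $\varepsilon_0=c$. Also $A_0$ contains a transcendental element, and so $r\ge1/c\ge1/\eta$. We now assume (i), so that $d\le c\log n$.

To see that $r\ge1/\eta$, we count the $a\in\F^*$ with $h(a)\le1/\eta$. At each archimedean place put $k_v=\lceil(\log|a|_v)_+\rceil$. Then $\sum_vk_v\le(1+1/\eta)d$, so there are $e^{O_\eta(d)}$ possible vectors $(k_v)$. For each of them, partition the disc of radius $e^{k_v}$ into $O_\eta(e^{2k_v})$ pieces of diameter at most $e^{-1-2/\eta}$. This divides our elements into $e^{O_\eta(d)}$ classes. Two distinct elements $a,a'$ of one class would satisfy
\[
\sum_v\ell_v(a-a')\le-1-2/\eta+h(a)+h(a')<0,
\]
contrary to the product formula. So there are at most $n^{O_\eta(c)}$ such elements. For small $c$ this is less than $|A_0|$, as required.

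Finally, let $b\le dJ$ be the number of bad places. If $h(a)\le13r$, then the integer vector
\[
\big(\lfloor b\,\ell_v(a)/(\eta r)\rfloor\big)_{v\text{ bad}}
\]
has $\ell^1$-norm at most $b(1+26/\eta)$. There are $e^{O_\eta(b)}\le n^{O_\eta(c)}$ such vectors. The elements with the most popular vector satisfy \eqref{eq:bounded}, and they form the required set $A_1$. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
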